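\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Contractible Loops, Winding Numbers, and the Area Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duncan, Schweinhart, and Sivakoff state an area law and a perimeter law for the probability that a rectangular loop is contractible in plaquette percolation on $\Z^3.$ We give a short proof of their area law in its full range. It uses the sphere theorem and one exploration of the dual bonds, and needs neither slabs nor renormalization. We do not recover their perimeter law in its full range. We show by an example that the topological lemma in its original proof is false, and we prove the perimeter law when the first moment in their hypothesis is replaced by an exponential moment. Under the original hypothesis we prove that the area law constant vanishes.
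\end{abstract}
\maketitle

\section{Introduction}

A basic question about a system of random plaquettes is whether it fills in a given large loop. Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo~\cite{ACCFR83} studied fillings by arbitrary surfaces in $\Z^3.$ They found that the probability of a filling decays exponentially in the area of the loop at low density and in its perimeter at high density. When the filling must be the image of a disk, the relevant dual model is entanglement percolation~\cite{GH00,GH10}. Duncan, Schweinhart, and Sivakoff~\cite{DSS} took up this homotopical problem. Their main theorem states an area law and a perimeter law in terms of two entanglement thresholds that are conjectured to agree.

The proof of the area law in~\cite{DSS} extends the Grimmett--Marstrand theorem~\cite{GM90} to a truncated form of entanglement, builds renormalized loops in slabs, and uses surgery on spheres to show that these loops obstruct a contraction. We avoid all three steps. If a square is not too unlikely to be contractible, then tiling the boundary of a huge cube by copies of it produces a singular sphere at a small cost per unit area. The winding number of this sphere is constant on entangled sets, so the inside of the cube is cut off from the outside. A direct exploration shows that this has a fixed positive cost per unit area.

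The exploration is based on the proof of supercritical sharpness by Diskin, Easo, Ramanan Radhakrishnan, Sudakov, and Tassion~\cite{DERST}; see also~\cite{Mon26}. From them we take the idea of looking for an open seed, in an independent sprinkling, at a place that is likely to be joined to both of two given sets. Their theorem concerns independent bonds and does not cover truncated entanglement. Their exploration also has to succeed at every step, which gives a lower bound on the probability of many contacts, and a separate cluster repulsion argument turns this into a disconnection bound. We allow steps to fail and count the pieces that have not yet been joined. This gives the disconnection bound at once and accommodates the local dependence. Our use of tilings follows~\cite{ACCFR83} and the comparison of surface tensions in~\cite{DS23}.

For the perimeter law we fall short of the statement in~\cite{DSS}. The proof given there relies on a criterion for contractibility that fails for an iterated Bing double. We replace it by a correct criterion, but we can verify the new one only under a different moment hypothesis. We know of no proof of the perimeter law in the full range stated in~\cite{DSS}, and our example does not disprove it.

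\section{Main Results}

Fix $0<p<1$ and set $q=1-p.$ The complex $P$ contains every edge of $\Z^3,$ and contains each plaquette independently with probability $p.$ The dual graph $B$ consists of all vertices of $\Z^3+(1/2,1/2,1/2)$ and the dual bonds that cross plaquettes missing from $P.$ Thus $B$ is a bond percolation with parameter $q,$ and $P$ and $B$ are disjoint closed subsets of $\R^3.$ Throughout, $\gamma$ is a rectangular loop in a lattice plane and $U_\gamma$ is the event that $\gamma$ is contractible in $P.$

A set of dual bonds is \emph{entangled} if no embedded sphere in its complement has points of the set on both sides. The entangled component $C^e(a)$ of a dual vertex $a$ is the union of $a$ and the entangled subsets of $B$ containing it, and $|C^e(a)|$ is its number of vertices. Given $m\geq 1,$ write $x\sim y$ if the vertices $x$ and $y$ lie in an entangled subset of $B$ with at most $m$ bonds. A \emph{chain} is a finite sequence $x_0\sim x_1\sim\dots\sim x_j$ with $j\geq 0,$ and $C^m(a)$ is the set of vertices joined to $a$ by a chain. The thresholds of~\cite{DSS} are
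\begin{gather*}
p_c^m=\inf\{q:\PP(|C^m(a)|=\infty)>0\}\,,\qquad p_c^{\lim}=\lim_{m\to\infty}p_c^m\,,\\
\pi_c^e=\inf\{q:\E|C^e(a)|=\infty\}\,.
\end{gather*}

Our first result is the area law of~\cite[Theorem 2]{DSS}.

\begin{theorem}\label{thm:area}
There is an $\alpha(p)\in[0,\infty)$ such that
\[\frac{-\log\PP(U_\gamma)}{\Area(\gamma)}\to\alpha(p)\]
as both side lengths of $\gamma$ tend to $\infty.$ If $p<1-p_c^{\lim},$ then $\alpha(p)>0.$
\end{theorem}

For the high density regime, let $\rho(a)$ be the least integer $k\geq1$ such that a sphere in $(a+(-k,k)^3)\setminus B$ encloses $a,$ with $\rho(a)=\infty$ if there is none.

\begin{theorem}\label{thm:perim}
We always have $\PP(U_\gamma)\leq(1-q^4)^{\Per(\gamma)/4}.$ In addition:
\begin{enumerate}
\item[(a)] If $C^e(a)$ is almost surely finite, and in particular if $p>1-\pi_c^e,$ then $\alpha(p)=0.$
\item[(b)] If $\E e^{t|C^e(a)|}<\infty$ for some $t>0,$ or if $\E\rho(a)<\infty,$ then
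\[\log\PP(U_\gamma)=-\Theta(\Per(\gamma))\,.\]
\end{enumerate}
\end{theorem}

The conclusion of (b) is asserted in~\cite{DSS} for all $p>1-\pi_c^e.$ This is the one part of their main theorem that we do not prove. Part (b) is not vacuous: Grimmett and Holroyd~\cite[Theorem 1]{GH10} showed that $\rho(a)$ has an exponential tail when $q<\mu^{-2},$ where $\mu$ is the connective constant of $\Z^3.$

\section{Outline}

Section~\ref{sec:top} relates entanglement to winding numbers. In Section~\ref{sec:perim} we prove Theorem~\ref{thm:perim}, and in Section~\ref{sec:bing} we give the counterexample to the criterion of~\cite{DSS}. Theorem~\ref{thm:area} is proved in Section~\ref{sec:area}, with the exploration in Section~\ref{sec:explore}. The proof of the area law uses only Lemmas~\ref{lem:local} and~\ref{lem:wind} and the Harris inequality, so Sections~\ref{sec:spheres} and~\ref{sec:perim} may be skipped by a reader interested only in that result.

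\section{Entanglement and Winding Numbers}\label{sec:top}

All distances are taken in the $\ell^\infty$ norm. The \emph{box} $\Lambda_r(z)$ is the set of dual vertices within distance $r$ of a dual vertex $z,$ and its bonds are those with both endpoints in it. We first record that truncated entanglement is local.

\begin{lemma}\label{lem:local}
The set $\{y:x\sim y\}$ is contained in $\Lambda_m(x)$ and is determined by the bonds of $\Lambda_m(x).$
\end{lemma}

\begin{proof}
A finite entangled set must cross every lattice plane of $\Z^3$ that passes between two of its vertices. Otherwise it is separated by the boundary of a large cube with a face in that plane. A bond crosses only one such plane, so an entangled set with at most $m$ bonds has diameter at most $m.$
\end{proof}

\subsection{Topological Tools}

We use two classical theorems on $3$-manifolds. The first is stated in the form given in~\cite[Theorem 4.3]{Hem76}.

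\begin{theorem}[Sphere Theorem~\cite{Pap57,Hem76}]\label{thm:sphere}
Let $M$ be a connected orientable $3$-manifold and let $H$ be a proper subgroup of $\pi_2(M)$ that is invariant under $\pi_1(M).$ Then $M$ contains a piecewise--linear embedded sphere whose class is not in $H.$
\end{theorem}

\begin{theorem}[Alexander~\cite{Ale24}]\label{thm:alex}
A piecewise--linear embedded sphere divides $\R^3\cup\{\infty\}$ into two regions whose closures are closed balls.
\end{theorem}

The \emph{winding number} of a continuous map $f:\mathbb{S}^2\to\R^3$ about a point $x$ outside its image is the degree of $(f-x)/\|f-x\|_2.$ We set it equal to $0$ for $x=\infty.$ For an embedded sphere it is $\pm1$ inside and $0$ outside.

\begin{lemma}\label{lem:wind}
Let $F$ be a subgraph of the dual lattice and let $x,y\in F\cup\{\infty\}.$ If some map $f:\mathbb{S}^2\to\R^3\setminus F$ has different winding numbers about $x$ and $y,$ then a piecewise--linear embedded sphere in $\R^3\setminus F$ separates $x$ from $y.$ In particular, the winding number of a map $\mathbb{S}^2\to\R^3\setminus B$ is constant along every chain.
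\end{lemma}

\begin{proof}
The difference of the two winding numbers is a nonzero homomorphism $\pi_2(\R^3\setminus F)\to\Z.$ It factors through homology, so its kernel is invariant under the fundamental group. Theorem~\ref{thm:sphere} gives an embedded sphere outside the kernel, and this sphere separates $x$ from $y.$ For the last statement, a sphere that misses $B$ cannot separate an entangled subset of $B.$
\end{proof}

The lemma shows that piecewise--linear spheres suffice in the definitions of entanglement and of $\rho$ (for $\rho,$ apply the same proof inside the open cube). From now on all embedded spheres are piecewise--linear.

\subsection{Separating Spheres}\label{sec:spheres}

The next two lemmas hold for every configuration $B.$ The first uses spheres to push a surface off the dual bonds.

\begin{lemma}\label{lem:push}
Let $f$ be a piecewise--linear embedding of a disk or a sphere whose image meets $B$ in finitely many points, and let $A\subset\R^3.$ Suppose that each of these points is separated from all of $A$ by a sphere that misses $A\cup B.$ Then $f$ is homotopic to a map into $\R^3\setminus B,$ by a homotopy that fixes $f^{-1}(A)$ and keeps all other points off $A.$
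\end{lemma}

\begin{proof}
Let $S$ be one of the spheres and let $W$ be its side that contains the corresponding point of $B.$ If $W$ is bounded, delete from it a point outside the image of $f.$ By Theorem~\ref{thm:alex}, $W\cup S$ now deformation retracts onto $S.$ Apply this deformation to the part of $f$ in $W.$ The new image lies in $(\operatorname{im}f\setminus W)\cup S,$ so it meets $B$ in a proper subset of the previous points. It is also nowhere dense, so we may repeat the step until no points remain.
\end{proof}

Versions of the second lemma appear in~\cite[Proposition 2.4]{GH00} and~\cite[Section 4.2]{DSS}. We include a proof.

\begin{lemma}\label{lem:sep}
Every point of $B\setminus C^e(a)$ is separated from $a$ by a sphere that misses $B.$ If $C^e(a)$ is finite, then $\rho(a)<\infty.$
\end{lemma}

\begin{proof}
Let $C$ be the set of points of $B$ that are not separated from $a$ by any sphere missing $B.$ It is a union of connected components of $B$ and contains $C^e(a).$ Let $S$ be a sphere that misses $C.$ After a small translation, $S$ meets $B$ in finitely many points. Lemma~\ref{lem:push} with $A=C$ gives a map $g:\mathbb{S}^2\to\R^3\setminus B$ with the same winding numbers on $C$ as $S.$ These are all equal, by Lemma~\ref{lem:wind} and the definition of $C.$ So $S$ does not separate $C.$ Hence $C$ is entangled and $C=C^e(a).$

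If $C$ is finite, take $S$ to enclose it. Then $g$ has nonzero winding number about $a,$ and Lemma~\ref{lem:wind} with $y=\infty$ gives a sphere that misses $B$ and encloses $a.$
\end{proof}

\section{Perimeter Law}\label{sec:perim}

Suppose that $\gamma$ lies in $\{z=0\}$ and let $\Sigma$ be the flat rectangle that it bounds. Set $\gamma_s=\gamma+(s,s,s).$ Then $\lambda=\gamma_{1/2}$ is a loop of dual bonds. Let $C^+$ be the entangled component of $\lambda$ in $B\cup\lambda,$ and let $Z$ be the number of bonds of $C^+$ that cross $\Sigma.$

\begin{prop}\label{prop:firstmoment}
We have $-\log\PP(U_\gamma)\leq\E Z/p.$
\end{prop}

\begin{proof}
We first show that $Z=0$ implies $U_\gamma.$ If $Z=0,$ then by Lemma~\ref{lem:sep} each bond of $B$ that crosses $\Sigma$ is separated from $\lambda$ by a sphere missing $B\cup\lambda.$ Choose $s<1/2$ so close to $1/2$ that these finitely many spheres also separate the corresponding bonds from $\gamma_s.$ The disk $\Sigma+(s,s,s)$ meets $B$ once in each of these bonds and nowhere else. By Lemma~\ref{lem:push} with $A=\gamma_s,$ the loop $\gamma_s$ is contractible in $\R^3\setminus B.$

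The loops $\gamma_u$ with $0\leq u<1/2$ miss the dual lattice, since each of their points has two coordinates congruent to $u$ modulo $1.$ So $\gamma$ is contractible in $\R^3\setminus B$ as well. Finally, $\R^3\setminus B$ retracts onto $P$: project radially from the center of each cube, and then from the center of each missing plaquette. Thus $U_\gamma$ occurs.

For a plaquette $\sigma\subset\Sigma,$ let $E_\sigma$ be the event that the bond dual to $\sigma$ is not in $C^+.$ It is increasing in $P$ and has probability at least $p.$ Since $-\log x\leq(1-x)/p$ for $p\leq x\leq1,$ the Harris inequality gives
\[-\log\PP(U_\gamma)\leq-\sum_\sigma\log\PP(E_\sigma)\leq\frac1p\sum_\sigma\bigl(1-\PP(E_\sigma)\bigr)=\frac{\E Z}{p}\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perim}]
If $\gamma$ is contractible then it is null-homologous, so each of its edges lies in a plaquette of $P.$ A longest side of $\gamma$ has at least $\Per(\gamma)/4$ edges. Each lies in four plaquettes of $\Z^3$ and no two share a plaquette, which gives the first bound.

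Let $w$ be the shorter side length of $\gamma.$ The center of a plaquette $\sigma\subset\Sigma$ is at distance $j+1/2$ from $\gamma$ for an integer $0\leq j<w,$ and each $j$ occurs at most $\Per(\gamma)$ times. The dual vertex $a$ just above $\sigma$ is at distance at least $j$ from $\lambda,$ so $a\notin C^+$ if $\rho(a)\leq j.$ Therefore
\[\E Z\leq\Per(\gamma)\sum_{j=0}^{w-1}\PP(\rho>j)=\Per(\gamma)\,\E\min(\rho,w)\,.\]
By Proposition~\ref{prop:firstmoment}, this proves (b) when $\E\rho<\infty.$ In case (a), $\rho$ is almost surely finite by Lemma~\ref{lem:sep}. As $\Per(\gamma)\leq4\Area(\gamma)/w,$ dominated convergence gives $\E Z=o(\Area(\gamma)),$ and so $\alpha(p)=0.$

Now suppose that $\E e^{t|C^e(a)|}<\infty,$ and take $a\in\lambda.$ The law of $C^+$ is that of $C^e(a)$ conditioned on $\lambda\subset B,$ an event of probability $q^{\Per(\gamma)}.$ Since $Z\leq|C^+|,$ Jensen's inequality gives
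\[t\,\E Z\leq\log\E e^{t|C^+|}\leq\Per(\gamma)\log(1/q)+\log\E e^{t|C^e(a)|}\,.\]
Proposition~\ref{prop:firstmoment} again gives (b).
\end{proof}

\subsection{An Obstruction from Bing Doubles}\label{sec:bing}

Consider the vertical dual lines through the plaquettes of $\Sigma$ that have an edge in $\gamma.$ Let $D_\gamma$ be the event that no entangled subset of $B$ meets both one of these lines and the plane $\{z=0\}.$ Lemma~16 of~\cite{DSS} asserts that $U_\gamma$ occurs whenever $D_\gamma$ occurs and $B\cup\gamma$ has no infinite entangled component. The lower bound in their perimeter law is deduced from this assertion.

We recall the \emph{Bing double}~\cite{Bin52} of an unknotted solid torus $V.$ Cut the core of $V$ into two arcs and run a long narrow loop along each, without twisting. Clasp the two loops together at both cut points, in opposite senses. The two loops and a meridian of $V$ form the Borromean rings. Thus the two loops form a trivial link, and the meridian of $V$ represents the commutator of two free generators of its group.

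\begin{prop}\label{prop:bing}
For all sufficiently large $\gamma$ there is a configuration $B$ with finitely many bonds for which $D_\gamma$ occurs and $U_\gamma$ does not.
\end{prop}

\begin{proof}
Let $V$ be a round solid torus that encircles one side of $\gamma$ once. The plane $\{z=0\}$ meets $V$ in two meridian disks $\Delta_1,\Delta_3.$ The vertical wall $\gamma+\R e_3$ meets it in two more, $\Delta_2,\Delta_4,$ and the four disks occur in cyclic order.

Take the Bing double of $V$ with one clasp between $\Delta_2$ and $\Delta_3$ and the other between $\Delta_4$ and $\Delta_1.$ Thicken its components to solid tori $V_1$ and $V_2.$ A circuit of $V_1$ crosses $\Delta_1,\Delta_2,\Delta_2,\Delta_1$ in this order. Take the Bing double of $V_1$ with clasps at the two places where it passes between $\Delta_1$ and $\Delta_2.$ Of the four disks, one of the resulting loops meets only $\Delta_1$ and the other only $\Delta_2.$ Treat $V_2$ in the same way. We obtain a link $L=L_1\cup\dots\cup L_4$ in which no component meets both the plane and the wall.

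The tori $V_1$ and $V_2$ are unknotted and lie in disjoint balls, so $L$ is a trivial link. The loop $\gamma$ is homotopic outside $V$ to a meridian of $V.$ It therefore represents a commutator of meridians of $V_1$ and $V_2,$ each of which is in turn a commutator. So $\gamma$ represents
\[\bigl[[a_1,a_2],[a_3,a_4]\bigr]\neq1\]
in the free group $\pi_1(\R^3\setminus L),$ for suitable free generators $a_1,\dots,a_4.$

Enlarge the picture until $L$ can be approximated by an isotopic link of dual bonds in which each component stays at distance greater than $1$ from the plane or from the wall. Let these be the only bonds of $B.$ Since $L$ is trivial, every entangled subset of $B$ lies in a single $L_i,$ so $D_\gamma$ occurs. Since $P\subset\R^3\setminus L,$ the event $U_\gamma$ does not.
\end{proof}

The failure is not confined to a null set. Given any configuration in $D_\gamma,$ we can delete all bonds that meet a large cube and then insert $L$ inside it. Moreover, further doubling makes the components of $L$ arbitrarily small compared with $V$~\cite{Bin52}, so adding more walls would not repair the criterion.

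By Proposition~\ref{prop:firstmoment}, the perimeter law in the full range would follow from the bound $\E Z=O(\Per(\gamma))$ for $q<\pi_c^e.$ For ordinary connectivity this is a union bound, because adding $\lambda$ joins only the clusters that it touches. In the example, adding $\lambda$ entangles four small components that are far from it.

\section{Area Law}\label{sec:area}

Write $\Lambda_n$ for the box of radius $n$ about $(1/2,1/2,1/2),$ and $\Lambda_n^c$ for the set of dual vertices outside it. The area law follows from the next estimate, which we prove in Section~\ref{sec:explore}.

\begin{prop}\label{prop:disc}
Let $q>p_c^m.$ There is a $c>0$ such that for all $N\geq n\geq1,$
\[\PP(\text{no chain joins $\Lambda_n$ to $\Lambda_N^c$})\leq e^{-cn^2}\,.\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $\phi(a,b)=-\log\PP(U_\gamma)$ for an $a\times b$ loop $\gamma.$ An $a\times b$ rectangle can be tiled by at most $ab/(st)$ rectangles of size $s\times t$ and at most $sb+ta$ unit squares. If the boundary of every tile is contractible, then so is $\gamma.$ The Harris inequality gives
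\[\phi(a,b)\leq\frac{ab}{st}\,\phi(s,t)+(sb+ta)\log(1/p)\,.\]
Hence $\phi(a,b)/(ab)$ converges as $a,b\to\infty$ to
\[\alpha(p)=\inf_{s,t}\frac{\phi(s,t)}{st}\leq\log(1/p)\,.\]

Now let $p<1-p_c^{\lim}$ and choose $m$ with $q>p_c^m.$ Let $\gamma$ bound a flat square of side $s.$ A contraction has compact image. So there is an integer $R$ such that, with probability at least $\PP(U_\gamma)/2,$ some continuous map from the square to $P$ fixes $\gamma$ and moves no point by more than $R.$ This event is increasing in $P.$

For large $k,$ tile $\partial[-ks,ks]^3$ by $24k^2$ squares of side $s.$ By symmetry and the Harris inequality, all of them have such maps with probability at least $(\PP(U_\gamma)/2)^{24k^2}.$ The maps then fit together into a map
\[f:\partial[-ks,ks]^3\to P\subset\R^3\setminus B\]
that moves no point by more than $R.$ The straight-line homotopy to the inclusion shows that $f$ has winding number $1$ about the vertices of $\Lambda_{ks-R-1}$ and $0$ about those of $\Lambda^c_{ks+R+1}.$ By Lemma~\ref{lem:wind}, no chain joins these two sets. Proposition~\ref{prop:disc} now gives
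\[\bigl(\PP(U_\gamma)/2\bigr)^{24k^2}\leq e^{-c(ks-R-1)^2}\,.\]
Letting $k\to\infty,$ we find that $\PP(U_\gamma)\leq2e^{-cs^2/24}.$ Therefore $\alpha(p)\geq c/24.$
\end{proof}

\subsection{Disconnection in $m$-entanglement percolation}\label{sec:explore}

Only the dual lattice appears in this section. Fix $p_c^m<q_0<q_1<q.$ We spend the difference $q-q_1$ on two sparse families of open boxes.

For each $\ell\geq1$ there is a $\delta_\ell>0$ with the following property. If each box of radius $\ell$ is selected independently with probability $\delta_\ell,$ then the bonds of the selected boxes are dominated by bond percolation with parameter $(q-q_1)/2.$ To see this, let $M$ be the number of bonds in such a box, and note that each bond lies in at most $M$ boxes. For each box and each of its bonds, toss a coin with probability of heads $(q-q_1)/(2M).$ Select a box if all of its coins are heads. The bonds that receive at least one head are independent, and each has probability at most $(q-q_1)/2.$

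Let $\omega$ be a bond percolation with parameter $q_1.$ Independently, let each vertex be \emph{marked} with probability $\delta=\delta_{2m}.$

Let $K$ be a set of vertices with finite complement, which will be the explored region, and let $Q$ be a box. Call a vertex \emph{near} a set if it is within distance $2m$ of it. Let $C=C(Q,K)$ be the set of last vertices of those chains in $\omega$ that start in $Q$ and have no vertex near $K,$ except possibly the last. In particular $Q\subset C.$ For $X\subset K,$ say that $Q$ \emph{reaches} $X$ if a vertex of $Q$ is near $X$ or a marked vertex of $C$ is near $X.$ We use two properties of this definition.
\begin{enumerate}
\item[(i)] The event that $Q$ reaches $X$ is increasing in $\omega,$ in the marks, and in $Q.$ The box $Q$ reaches a union of sets if and only if it reaches one of them.
\item[(ii)] By Lemma~\ref{lem:local}, we can find $C$ by successively examining the bonds of $\Lambda_m(x)$ for those $x\in C$ that are not near $K.$ These bonds are at distance greater than $m$ from $K.$ The same lemma gives $C\cap K\subset Q.$ So, given $C,$ the marks in $C\setminus K$ determine which subsets of $K$ are reached.
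\end{enumerate}

\begin{lemma}\label{lem:reach}
There is an $r$ such that for every such $K$ and every vertex $z,$ the box $\Lambda_r(z)$ reaches $K$ with probability at least $1-1/256.$
\end{lemma}

\begin{proof}
Let $T$ be the set of vertices of $C(\Lambda_r(z),K)$ that are near $K.$ For every $k,$ the probability of not reaching $K$ is at most $(1-\delta)^k+\PP(|T|<k).$

Form a percolation $\omega_0$ with parameter $q_0$ by keeping each bond of $\omega$ independently with probability $q_0/q_1.$ Suppose that $\Lambda_r(z)$ meets an infinite $m$-entangled component of $\omega_0.$ This component meets $K.$ Following a chain in it from $\Lambda_r(z)$ until we are first near $K,$ we find a vertex of $T$ that is an endpoint of a bond of $\omega_0.$ Given $\omega$ with $|T|<k,$ there is no such vertex with probability at least $(1-q_0/q_1)^{6k}.$ Hence
\[\PP(|T|<k)\leq\frac{\PP(\text{$\Lambda_r$ meets no infinite $m$-entangled component of $\omega_0$})}{(1-q_0/q_1)^{6k}}\,.\]
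Since $q_0>p_c^m,$ an infinite component exists almost surely by ergodicity, so the right side tends to $0$ as $r\to\infty.$ Choose $k$ large and then $r$ large.
\end{proof}

Fix this $r.$ Independently of $\omega$ and the marks, let each vertex be a \emph{seed} with probability $\eta=\delta_{r+2m+1}.$ Form $\omega^+$ from $\omega$ by opening all bonds of $\Lambda_{2m}(y)$ for each marked vertex $y,$ and all bonds of $\Lambda_{r+2m+1}(z)$ for each seed $z.$ Then $\omega^+$ is dominated by $B.$

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
It suffices to prove the bound for $\omega^+.$ Enumerate the $(2n+1)^2$ vertical lines that pass through vertices of $\Lambda_n.$ The exploration takes one step for each line. It maintains a set of vertices $K$ and a partition of $K$ into \emph{pieces}, starting from the two pieces $\Lambda_n$ and $\Lambda_N^c.$ Pieces only grow and merge, and the following conditions hold at all times.
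\begin{enumerate}
\item Any two vertices of a piece are joined by a chain in $\omega^+,$ if jumps within $\Lambda_n$ and within $\Lambda_N^c$ are also allowed.
\item We have examined only bonds of $\omega$ with both endpoints within distance $m$ of $K,$ marks in $K,$ and seeds on the lines already used.
\end{enumerate}
We stop if $\Lambda_n$ and $\Lambda_N^c$ come to lie in the same piece. By (1), they are then joined by a chain in $\omega^+.$

Suppose that we have not stopped. Let $X$ be the piece containing $\Lambda_n$ and let $Y=K\setminus X.$ By (ii) and (2), whether a box reaches $X$ or $Y$ depends only on unexamined variables, so we may compute probabilities as if $X$ and $Y$ were deterministic. For every vertex $z,$ property (i), the Harris inequality, and Lemma~\ref{lem:reach} give
\[\PP(\text{$\Lambda_r(z)$ does not reach $X$})\;\PP(\text{$\Lambda_r(z)$ does not reach $Y$})\leq\frac1{256}\,.\]
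So at least one of the two factors is at most $1/16.$ The first vanishes for $z\in\Lambda_n$ and the second for $z\in\Lambda_N^c.$ The next unused line therefore contains equal or adjacent vertices $z$ and $z'$ such that the first factor is at most $1/16$ at $z$ and the second is at most $1/16$ at $z'.$ Choose them by a fixed rule. The box $Q=\Lambda_{r+1}(z)$ contains $\Lambda_r(z)$ and $\Lambda_r(z'),$ so it reaches both $X$ and $Y$ with probability at least $7/8.$

Examine whether $z$ is a seed. If it is not, the step ends. If it is, find $C=C(Q,K)$ and examine the marks in $C\setminus K.$ Add $C$ to $K,$ and make a single piece out of $C$ and all the pieces that $Q$ reaches. This gives a partition, because a piece that meets $C$ meets $Q$ and is therefore reached. Condition (2) is preserved by (ii). Condition (1) is preserved because every vertex of $C$ is joined to $Q$ by a chain, the open box around $z$ contains $Q$ and meets every piece near it, and the open box around a marked vertex meets every piece near that vertex.

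Let $\kappa_i$ be the number of pieces after $i$ steps. A step that finds no seed leaves this number unchanged. A step that finds a seed raises it by at most one, and lowers it by at least one if $Q$ reaches both $X$ and $Y.$ Set $M_i=2^{\kappa_i}$ if we have not stopped after $i$ steps, and $M_i=0$ otherwise. Then
\[\E(M_{i+1}\mid\text{first $i$ steps})\leq M_i\left(1-\eta+\eta\left(\frac78\cdot\frac12+\frac18\cdot2\right)\right)\leq M_i\left(1-\frac\eta4\right)\,.\]
We have $M_0=4,$ and $M_i\geq4$ as long as we have not stopped. So the probability that we never stop is at most $(1-\eta/4)^{(2n+1)^2}\leq e^{-\eta n^2}.$
\end{proof}

\end{document}
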